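\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\def\m{\mathfrak{m}}
\def\h{\mathfrak{h}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\uu{\mathbf{u}}
\def\Z{\mathbb{Z}}
\def\pf{\mathrm{perfd}}
\def\e{e_{\mathrm{perfd}}}
\def\s{s_{\mathrm{perfd}}}
\def\li{\lambda_\infty}

\title{Semi-Continuity of the Perfectoid Signature and of Perfectoid Hilbert-Kunz Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

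\begin{abstract}
Let $R$ be an excellent ring in which the prime number $p$ is a nonzerodivisor. We prove that the perfectoid signature is lower semi-continuous on $\Spec(R/pR)$, and that perfectoid Hilbert-Kunz multiplicity is upper semi-continuous there when $R$ is locally equidimensional. No $\mathbb{Q}$-Gorenstein hypothesis and no hypothesis on residue fields is needed. The main tool is a covering theorem which computes normalized lengths from finite filtrations over module-finite extensions. We also determine how both invariants behave under localization and under flat maps of normal local rings.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification.} 13A35, 13D40, 13F40, 14G45}}

\section{Introduction}

All rings are commutative with identity. We fix a prime number $p$, the letter $q$ always stands for $p^e$ with $e\geq0$, and $\lambda(-)$ is length. A Noetherian local ring has \emph{mixed characteristic} if $p$ is a nonzerodivisor lying in its maximal ideal. Sequences named $\x$ or $\y$ always have $p$ as their first term, and $e(\x;R)$ is Hilbert-Samuel multiplicity. The absolute integral closure of a domain $R$ is $R^+$.

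\medskip

The two basic numerical measures of a singularity in characteristic $p$ are the Hilbert-Kunz multiplicity \cite{Monsky} and the F-signature \cite{HL,Tucker}. One wants such a measure to say that the singularities near a point are hardly worse than the singularity at the point. For rings which are F-finite or essentially of finite type over an excellent local ring, Smirnov \cite{Smirnov} proved that Hilbert-Kunz multiplicity is upper semi-continuous in the locally equidimensional case, and Polstra \cite{Polstra} proved that the F-signature is lower semi-continuous. Polstra's method is to show that the limits defining the invariants converge uniformly on the spectrum. Lyu and Meng \cite{LM} have extended these results to all excellent rings of characteristic $p$.

\medskip

Cai, Lee, Ma, Schwede, and Tucker \cite{CLMST} found the corresponding invariants in mixed characteristic. Let $(R,\m,k)$ be a complete local domain with $k$ perfect and let $\x=p,x_2,\dots,x_d$ be a system of parameters. Adjoining all $p$-power roots of $\x$ to $A=W(k)[[x_2,\dots,x_d]]$ and completing gives a perfectoid ring $A_\infty$, whose torsion modules have a normalized length $\li$ in the sense of Faltings. Let $R_\pf$ be the perfectoidization of $R\otimes_AA_\infty$. The \emph{perfectoid Hilbert-Kunz multiplicity} and the \emph{perfectoid signature} are
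\begin{equation}\label{original}
\e(R)=\li(R_\pf/\m R_\pf)\qquad\text{and}\qquad \s(R)=\li(R_\pf/I_\infty),
\end{equation}
where $I_\infty$ consists of the $z$ for which the map $R\to R_\pf$, $1\mapsto z$, does not split. It is shown in \cite{CLMST} that each number equals $1$ exactly when $R$ is regular, and that for $\mathbb{Q}$-Gorenstein rings the signature detects BCM-regularity and bounds the local fundamental group. The theory is extended to pairs in \cite{Pairs}.

\medskip

This paper proves the semi-continuity theorems in mixed characteristic. Definition \ref{definition} extends (\ref{original}) to every Noetherian local ring of mixed characteristic. Let $R$ be an excellent ring in which $p$ is a nonzerodivisor. Theorem \ref{lsc} states that \emph{the function $P\mapsto\s(R_P)$ is lower semi-continuous on $\Spec(R/pR)$}. Theorem \ref{usc} states that \emph{the function $P\mapsto\e(R_P)$ is upper semi-continuous on $\Spec(R/pR)$ if $R$ is locally equidimensional}. In particular both invariants improve under localization, and the locus of positive signature is open in $\Spec(R/pR)$.

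\medskip

We know of no earlier proof of either theorem, even for hypersurfaces over $W(k)$. The closest work we know is that of Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron, and Witaszek \cite{BMPSTWW}. They use the $p$-adic Riemann-Hilbert functor to show that perturbed test ideals commute with localization on schemes of finite type over a discrete valuation ring. That result concerns ideals rather than lengths, and we do not use it.

\medskip

The arguments of \cite{Smirnov,Polstra,LM} depend on the Frobenius map, which is defined at all primes at once. In contrast, $R_\pf$ is built from a completion at one point and from parameters at that point. We therefore replace it by finite data. Theorem \ref{intrinsic} shows that if $J$ is $\m$-primary, then
$$\li(R_\pf/JR_\pf)=e(\x;R)\cdot\inf\frac{r}{q^d},$$
where the infimum is over all filtrations of $R^+/JR^+$ with $r$ cyclic factors, each killed by $x_1^{1/q},\dots,x_d^{1/q}$. Such a filtration spreads out to nearby primes, where it gives an upper bound. A filtration of a module of relations gives a lower bound in the same way. The formula is proved by an exhaustion argument modeled on the Vitali covering lemma. The uniform bounds which drive it come from Rees's form of Izumi's theorem, Heitmann's Brian\c{c}on-Skoda theorem, and the almost purity theorem of Bhatt and Scholze.

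\medskip

The signature needs a second idea, because outside the Gorenstein case it is an infimum of infinitely many differences of lengths. Proposition \ref{approximation} bounds all of them from below, with arbitrarily small loss, using finitely many roots of sections of one anticanonical power.

\medskip

Section \ref{prelim} introduces coverings and records the results we quote. Section \ref{bounds} proves the uniform bounds and the covering theorem. Section \ref{lengths} passes to excellent local rings and defines the invariants in general. Section \ref{continuity} treats localization and upper semi-continuity, and Section \ref{signature} treats lower semi-continuity of the signature.

\section{Preliminary Results}\label{prelim}

Let $D$ be a ring and let $\x=x_1,\dots,x_d$ be elements with compatible systems of $p$-power roots in $D$. If $a$ is a positive integer or lies in $p^\Z$, we put $(\x^a)=(x_1^a,\dots,x_d^a)$. A module is \emph{torsion} if each element is killed by a power of $(\x)$.

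\begin{Definition}
A \emph{covering of type $(r,q)$} of a finitely generated torsion $D$-module $N$ is a sequence of generators $v_1,\dots,v_r$ such that $(\x^{1/q})v_j\subseteq\sum_{i<j}Dv_i$ for all $j$. The \emph{content} $c_\x(N)$ is the infimum of $r/q^d$ over all coverings.
\end{Definition}

The monomials in $\x^{a/p}$ filter $D/(\x^a)$ with $p^d$ cyclic factors killed by $(\x^{a/p})$. So coverings exist, and a covering of type $(r,q)$ can be refined to one of type $(p^dr,pq)$. It follows that
\begin{equation}\label{sub}
c_\x(N/N')\leq c_\x(N)\leq c_\x(N')+c_\x(N/N')\qquad\text{and}\qquad c_\x(N\otimes_DD')\leq c_\x(N)
\end{equation}
for finitely generated submodules $N'\subseteq N$ and $D$-algebras $D'$. If $D$ is an absolutely integrally closed domain, then two choices of roots differ by units. In that case content does not depend on the roots, and it is invariant under automorphisms of $D$ fixing $\x$.

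\medskip

In this section and the next, $(R,\m,k)$ is a complete local domain of mixed characteristic with system of parameters $\x=x_1,\dots,x_d$, and $B$ is the $\m$-adic completion of $R^+$. Torsion modules over $R^+$ and over $B$ are the same thing.

\begin{Theorem}\label{plus} The following hold.
\begin{enumerate}
\item \emph{(\cite[Corollary 5.17]{Bhatt}, with \cite[Corollary 8.5.3]{BH})} Every system of parameters of a module-finite extension of $R$ inside $R^+$ is a regular sequence on $B$.
\item \emph{(\cite[Theorem 2.13]{Heitmann}, see also \cite{RVS})} Let $J\subseteq R^+$ be generated by $r$ elements, one of which is a root of $p$. Then $\overline{J^{r+l-1}}\subseteq J^l$ for all $l\geq1$.
\end{enumerate}
\end{Theorem}

Choose a coefficient ring $C\subseteq R$ and a lift $\Lambda\subseteq C$ of a $p$-basis of $k$, and put $A=C[[x_2,\dots,x_d]]$. Choose compatible $p$-power roots of $\x$ and $\Lambda$ in $R^+$. A \emph{finite level} is a ring $A[\Sigma^{1/q},\x^{1/q}]$ with $\Sigma\subseteq\Lambda$ finite. It is a complete regular local ring with maximal ideal $(\x^{1/q})$, and inclusions between finite levels are flat. Let $A_\infty^\circ$ be the union of the finite levels and $A_\infty$ its $(\x)$-adic completion. The rings $A_\infty$ and $B$ are perfectoid, since they are $(\x)$-adic completions of perfectoid rings \cite[Proposition 2.1.11]{CS}. By Theorem \ref{plus}(1), applied at each finite level, $B/(\x^a)$ is faithfully flat over $A_\infty/(\x^a)$ for all $a$.

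\medskip

A finitely presented torsion $A_\infty$-module is extended from a finite level. It therefore has a finite filtration whose factors are all $A_\infty/(\x^{1/q})$ for some $q$. Normalized length \cite{Faltings,CLMST} is a function $\li$ from torsion $A_\infty$-modules to $[0,\infty]$ which is additive on short exact sequences and has value $q^{-d}$ on $A_\infty/(\x^{1/q})$. On a finitely generated module it is the infimum of its values on finitely presented torsion modules mapping onto that module. In general it is the supremum of its values on finitely generated submodules. In particular $\li=c_\x$ on finitely generated torsion $A_\infty$-modules.

\medskip

The order valuations of the finite levels, scaled so that $v(x_i)=1$, define a valuation $v$ on $A_\infty^\circ$. Over $A$, the level $A[\Sigma^{1/q},\x^{1/q}]$ has degree $q^{d+|\Sigma|}$, while $v$ has ramification index $q$ and residue degree $q^{d-1+|\Sigma|}$. So $v$ is the only extension of $v|_A$ to $A^\circ_\infty$. We fix an extension of $v$ to $R^+$, and extend it by continuity to $v:B\to[0,\infty]$.

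\begin{Lemma}\label{order} Let $z\in A_\infty$ and $a\in p^\Z$.
\begin{enumerate}
\item If $j\geq0$ and $v(z)\geq a(j+d)$, then $z\in(\x^a)^j$. In particular $v(z)<\infty$ if $z\neq0$.
\item $\li(A_\infty/(\x^a,z))\leq a^{d-1}v(z)$.
\end{enumerate}
\end{Lemma}

\begin{proof} By approximation we may take $z$ in a finite level with $aq\geq1$. Part (1) holds because $\sum\alpha_i\geq a(j+d)$ implies $\sum\lfloor\alpha_i/a\rfloor\geq j$. For (2), pass to the associated graded ring of the level and then to a leading monomial $X^\beta$ of $z$, so that $\sum\beta_i=qv(z)$. The colength of $(\x^a,z)$ in the level is at most that of $(X_1^{aq},\dots,X_d^{aq},X^\beta)$, which is at most $(aq)^{d-1}\sum\beta_i$. Now divide by $q^d$.
\end{proof}

\begin{Theorem}[{\cite[7.4, 8.12--8.14, 10.9, 10.11]{BS}}]\label{purity} Let $D$ be a perfectoid ring, $g\in D$, and $S$ a finite, finitely presented $D$-algebra.
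\begin{enumerate}
\item There is a universal perfectoid $S$-algebra $S_\pf$. Its formation commutes with $p$-completed base change along maps $D\to D'$ of perfectoid rings.
\item The map $D\to(D/g)_\pf$ is surjective. Call its kernel $(g)_\pf$.
\item If a map $S\to S'$ of such algebras is an isomorphism after inverting $g$, then $(g)_\pf$ kills the kernel and cokernel of $S_\pf\to S'_\pf$.
\item If $S[1/g]$ is \'etale over $D[1/g]$, then for all $j$ the algebra $S_\pf/p^j$ is $(g)_\pf$-almost finite projective and almost unramified over $D/p^j$.
\end{enumerate}
\end{Theorem}

The vanishing in the next lemma is also a basic tool of \cite{CLMST}.

\begin{Lemma}\label{almost} Let $g$ be a nonzero nonunit of $A$. There is a nonzero $h\in A_\infty$ with compatible $p$-power roots such that $\h=(h^{1/p^\infty})$ is contained in $(g)_\pf$. Torsion modules killed by $\h$ have normalized length zero.
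\end{Lemma}

\begin{proof} The surjection $A_\infty\to(A_\infty/g)_\pf$ is not an isomorphism, so its tilt is a surjection with nonzero kernel. Take $f\neq0$ in that kernel and put $h^{1/q}=(f^{1/q})^\sharp$. Then $h\neq0$ because $A_\infty$ is reduced. By Lemma \ref{order}, a cyclic module killed by $(\x^a)+\h$ has normalized length at most $a^{d-1}v(h)/q$ for every $q$.
\end{proof}

\section{Uniform Bounds in Perfectoid Covers}\label{bounds}

Let $A_0$ be a finite level and $S\subseteq R^+$ a module-finite $A_0$-algebra. We call $(A_0,S)$ \emph{admissible} if $\Frac(S)$ and $\Frac(A_\infty^\circ)$ are linearly disjoint over $\Frac(A_0)$. The degree of $S[A_1]$ over $A_1$ is nonincreasing as the finite level $A_1$ grows. Thus $(A_1,S[A_1])$ is admissible for all large $A_1$.

\medskip

Fix an admissible pair, let $n$ be the rank of $S$ over $A_0$, and put
$$S_\infty=S\otimes_{A_0}A_\infty^\circ,\qquad T=(S\otimes_{A_0}A_\infty)_\pf.$$
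Each of the $n$ embeddings $\sigma:S\to R^+$ over $A_0$ extends to an $A_\infty$-algebra map $\sigma:T\to B$. We view $B$ as a $T$-algebra using the inclusion of $S$. The map
\begin{equation}\label{split}
S\otimes_{A_0}R^+\longrightarrow\prod_\sigma R^+
\end{equation}
is extended from a generic isomorphism of finite modules over a finite Galois extension. So there is a nonzero nonunit $g\in A$ and an $S\otimes_{A_0}R^+$-linear map in the other direction for which both composites are multiplication by $g$. We choose $g$ so that $S[1/g]$ is also \'etale over $A_0[1/g]$, and choose $h$ by Lemma \ref{almost}. The word \emph{almost} will refer to the ideal $\h$.

\begin{Lemma}\label{basic} Let $a\in p^\Z$ and $z\in T$.
\begin{enumerate}
\item If $\sigma(z)\in(\x^a)B$ for all $\sigma$, then $\h z\subseteq(\x^a)T$.
\item The kernel and cokernel of $S_\infty/(\x^a)\to T/(\x^a)$ are killed by $gh$.
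\item $\li(L\otimes_{A_\infty}T)=n\li(L)$ for every finitely presented torsion $A_\infty$-module $L$.
\item The polynomial $\chi_z(X)=\prod_\sigma(X-\sigma(z))$ has coefficients in $A_\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof} Consider the maps
$$S\otimes_{A_0}B/(\x^a)\longrightarrow T\otimes_{A_\infty}B/(\x^a)\longrightarrow\prod_\sigma B/(\x^a).$$
The second is an almost isomorphism by Theorem \ref{purity}(1) and (3). The composite has kernel and cokernel killed by $g$. Parts (1) and (2) follow by faithful flatness of $B/(\x^a)$ over $A_\infty/(\x^a)$.

\medskip

By Theorem \ref{purity}(4), $T/(\x^a)$ is almost flat over $A_\infty/(\x^a)$. Filtering $L$ by copies of $A_\infty/(\x^{1/q})$ gives $\li(L\otimes T)=\kappa\li(L)$, where $\kappa=\li(T/(\x))$. Take $a$ with $h\notin(\x^a)$ and $L=h\cdot A_\infty/(\x^a)$. This is a nonzero finitely presented module. Moreover $L\otimes T$ is almost isomorphic to $h\cdot T/(\x^a)$, which lies in a finitely generated $A_\infty$-submodule of $T/(\x^a)$. So $\kappa<\infty$. By (2) and Lemma \ref{order}(2), the normalized lengths of $S_\infty/(\x^a)$ and $T/(\x^a)$ differ by $O(a^{d-1})$ as $a\to\infty$. The first is $na^d+O(a^{d-1})$ and the second is $\kappa a^d$. This proves (3).

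\medskip

Part (4) holds for elements of $S_\infty$ because $A_\infty^\circ$ is normal. Let $b$ be a coefficient of $\chi_z$ in general. By (2), $(gh)^n$ kills the class of $b$ in $B/(A_\infty+(\x^a)B)$. This module is flat over $A_\infty/(\x^a)$, so $b\in A_\infty+J_aB$ with $J_a=((\x^a):_{A_\infty}(gh)^n)$. Elements of $J_a$ have value at least $a-nv(gh)$. By Lemma \ref{order}(1), $b$ lies in the closure of $A_\infty$ in $B$. Finally, $A_\infty$ is closed in $B$, since it is complete and $(\x^a)B\cap A_\infty=(\x^a)$.
\end{proof}

For $z\in T$ put $v_\sigma(z)=v(\sigma(z))$ and $v_{\min}(z)=\min_\sigma v_\sigma(z)$. We need Izumi's theorem in the following form \cite{Rees}. Let $w,w'$ be discrete valuations centered on the maximal ideal of a complete normal local domain of dimension $d$, both of residual transcendence degree $d-1$. Then $w\leq Kw'$ on the ring for some constant $K$. The next lemma says that one constant works on all of $T$.

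\begin{Lemma}\label{izumi} There is a constant $K$ such that $v_\sigma(z)\leq Kv_{\min}(z)$ for all $z\in T$ and all $\sigma$.
\end{Lemma}

\begin{proof} By admissibility, $F_\infty=\Frac(S)\otimes_{\Frac(A_0)}\Frac(A^\circ_\infty)$ is a field. The $v_\sigma$ define valuations on it. They are all the extensions of $v|_A$ to $F_\infty$, since $v|_A$ extends uniquely to $A^\circ_\infty$. Choose a finite extension $F$ of $\Frac(S)$ inside $F_\infty$ on which distinct valuations among the $v_\sigma$ remain distinct. Each $v_\sigma|_F$ then extends uniquely to $F_\infty$, and so
$$v_\sigma(z)=\frac{v_\sigma(N_{F(z)/F}(z))}{[F(z):F]}\qquad\text{for }z\in F_\infty.$$
If $z$ comes from $S_\infty$, then its norm lies in the integral closure of $S$ in $F$. Izumi's theorem for that ring gives $K\geq 1$ such that $v_\sigma\leq Kv_\tau$ on $S_\infty$ for all $\sigma,\tau$.

\medskip

Now let $z\in T$ and $j\geq1$. By Lemma \ref{basic}(2), $ghz^j$ is congruent to an element of $S_\infty$ modulo $(\x^a)$ for every $a$. Letting $a\to\infty$ gives
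$$v(gh)+jv_\sigma(z)\leq K\bigl(v(gh)+jv_\tau(z)\bigr).$$
Divide by $j$ and let $j\to\infty$.
\end{proof}

\begin{Proposition}\label{dichotomy} Let $z\in T$ and $a=1/q$.
\begin{enumerate}
\item $\li(T/(\x^a,z))\leq n^2Ka^{d-1}v_{\min}(z)$.
\item If $v_{\min}(z)\geq2da$, then $\h z\subseteq(\x^a)T$.
\end{enumerate}
\end{Proposition}

\begin{proof} Write $\chi_z=X^n+b_1X^{n-1}+\dots+b_n$. Every $\sigma$ kills $\chi_z(z)$, so $\h b_n\subseteq(\x^a,z)T$ by Lemma \ref{basic}(1). Lemmas \ref{basic}(3) and \ref{order}(2) give
$$\li(T/(\x^a,z))\leq\li(T/(\x^a,b_n))\leq na^{d-1}v(b_n).$$
Since $v(b_n)=\sum_\sigma v_\sigma(z)\leq nKv_{\min}(z)$, this proves (1).

\medskip

In (2) we have $v(b_j)\geq2daj\geq a(dj+d)$, so $b_j\in(\x^a)^{dj}$ by Lemma \ref{order}(1). Fix $\sigma$, and choose $z',b_j'\in R^+$ congruent to $\sigma(z),b_j$ modulo $(\x^a)^{dn}B$. Then $b_j'\in(\x^a)^{dj}R^+$ and $z'^n+b_1'z'^{n-1}+\dots+b_n'\in(\x^a)^{dn}R^+$. So $z'$ is integral over $(\x^a)^dR^+$, and $z'\in(\x^a)R^+$ by Theorem \ref{plus}(2). Thus $\sigma(z)\in(\x^a)B$ for all $\sigma$, and Lemma \ref{basic}(1) applies.
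\end{proof}

We can now prove the covering theorem.

\begin{Theorem}\label{covering} If $N$ is a finitely generated torsion $T$-module, then its content over $T$ is $c_\x(N)=\li(N)/n$.
\end{Theorem}

\begin{proof} Put $\ell=\li/n$. Since $\ell(T/(\x^{1/q}))=q^{-d}$, we have $\ell(N)\leq c_\x(N)<\infty$. Let $N_0$ be the $A_\infty$-submodule spanned by a finite set of generators of $N$. A covering of $N_0$ over $A_\infty$ is a covering of $N$ over $T$, so $c_\x(N)\leq\li(N_0)\leq n\ell(N)$. Hence there is a least constant $\gamma\in[1,n]$ such that $c_\x\leq\gamma\ell$ on all finitely generated torsion $T$-modules. We must show $\gamma=1$.

\medskip

Fix a power $q_0$ of $p$ with $q_0\geq8dn^2K$. Suppose $\ell(N)>0$, and choose a covering of type $(r,q)$ with $r/q^d\leq2n\ell(N)$. It filters $N$ with factors $T/J_1,\dots,T/J_r$, where $J_j\supseteq(\x^{1/q})$. Call $j$ \emph{heavy} if $\ell(T/J_j)\geq1/(4nq^d)$. The other factors contribute at most $\ell(N)/2$ to $\ell(N)$. Each factor contributes at most $q^{-d}$, so at least $q^d\ell(N)/2$ indices are heavy.

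\medskip

Let $j$ be heavy and $z\in J_j$. By Proposition \ref{dichotomy}(1),
$$\frac1{4nq^d}\leq\ell(T/(\x^{1/q},z))\leq\frac{nK}{q^{d-1}}v_{\min}(z).$$
Thus $v_{\min}(z)\geq2da$ with $a=1/(qq_0)$. Proposition \ref{dichotomy}(2) gives $\h J_j\subseteq(\x^a)T$. Consequently the finitely generated submodule $N_j=(\x^a)(T/J_j)$ has $\ell(N_j)=\ell(T/J_j)-a^d$. Its quotient is cyclic and killed by $(\x^a)$, so
$$c_\x(T/J_j)\leq a^d+\gamma\ell(N_j)=\gamma\ell(T/J_j)-(\gamma-1)a^d.$$
Use $c_\x\leq\gamma\ell$ for the remaining factors and add. We obtain
$$c_\x(N)\leq\left(\gamma-\frac{\gamma-1}{2q_0^d}\right)\ell(N).$$
As $q_0$ does not depend on $N$, minimality of $\gamma$ forces $\gamma=1$.
\end{proof}

\begin{Corollary}\label{additive} The following hold.
\begin{enumerate}
\item Let $N$ be a finitely generated submodule of a finitely presented torsion $T$-module $L$. The image $NB$ of $N\otimes_TB$ in $L\otimes_TB$ has content $\li(N)/n$.
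\item Let $N$ be a finitely generated submodule of a finitely presented torsion $B$-module $L$. Then $c_\x(L)=c_\x(N)+c_\x(L/N)$. Also $c_\x(B/(\x))=1$.
\item If $f_1,\dots,f_d$ is any system of parameters of $R$ and $a_1,\dots,a_d$ are positive rational numbers, then $c_\x(B/(f_1^{a_1},\dots,f_d^{a_d}))=a_1\cdots a_d\,c_\x(B/(f_1,\dots,f_d))$.
\end{enumerate}
\end{Corollary}

\begin{proof} We first show that $(B/(\x^a))^b$ has content $ba^d$. The upper bound is clear. A covering of type $(r,q)$ involves finitely many elements and equations. So it is defined over $S'$ for an admissible pair $(A_0',S')$ with $\x^a,\x^{1/q}\subseteq A_0'$. Extending scalars to the corresponding ring $T'$ and taking normalized lengths gives $r/q^d\geq ba^d$.

\medskip

In (1), $c_\x(NB)\leq\li(N)/n$ by Theorem \ref{covering} and (\ref{sub}). Write $L=F/G$ with $F=(T/(\x^a))^b$ and $G$ finitely generated. Then
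$$ba^d\leq c_\x(GB)+c_\x(NB)+c_\x((L/N)\otimes_TB)\leq\frac{\li(G)+\li(N)+\li(L/N)}n=ba^d,$$
so equality holds in each term. This proves (1). Part (2) follows, because a presentation of $L$ and generators of $N$ are defined over some admissible pair. Part (3) follows from (2) and Theorem \ref{plus}(1), by filtering with monomials in a common root of the $f_i$.
\end{proof}

The last result of this section will be used only for the signature.

\begin{Corollary}\label{duality} Let $t$ be a power of $p$, let $M$ be a finitely generated $R/(\x^t)$-module, and let $y\in M$ be killed by $(\x)$. For every $\epsilon>0$ there is an $R$-linear map $\psi:M\to(B/(\x^t))^b$ such that $c_\x(B\psi(y))\geq c_\x(By)-\epsilon$, where $By\subseteq M\otimes_RB$.
\end{Corollary}

\begin{proof} Choose the admissible pair with $R\subseteq S$. Put $\bar A=A_\infty/(\x^t)$, $\bar T=T/(\x^t)$, and $L=M\otimes_RT$. Let $\delta\in p^\Z$ be small. By Theorem \ref{purity}(4), $L$ is almost finitely presented over $\bar A$. Hence multiplication by $h^\delta$ on $L$ factors through a finitely presented $\bar A$-module. Such a module embeds in a finite free module, because $\bar A$ is a flat union of Artinian Gorenstein rings. We get an $\bar A$-linear map $L\to\bar A^b$, and by adjunction a $T$-linear map $L\to\Hom_{\bar A}(\bar T,\bar A)^b$, with kernel killed by $h^\delta$.

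\medskip

The trace form of an almost finite projective, almost unramified algebra is almost perfect \cite[Theorem 4.1.14]{GR}. So there is a $T$-linear map $\Hom_{\bar A}(\bar T,\bar A)\to\bar T$ with kernel killed by $h^\delta$. Composing gives $\psi:L\to\bar T^b$ with kernel killed by $h^{2\delta}$. Then $T\psi(y)$ maps onto $h^{2\delta}Ty$, and
$$\li(T\psi(y))\geq\li(Ty)-\li(T/(\x,h^{2\delta}))\geq\li(Ty)-2n\delta v(h).$$
Extend scalars to $B$ and apply Corollary \ref{additive}(1).
\end{proof}

\section{Perfectoid Lengths over Excellent Local Rings}\label{lengths}

Let $R$ be a Noetherian local domain of mixed characteristic with system of parameters $\x$, and let $N\subseteq M$ be modules of finite length. We write $c_\x(N\subseteq M)$ for the content of the image of $N\otimes_RR^+$ in $M\otimes_RR^+$, and $c_\x(M)$ when $N=M$. A covering of this image is given by roots of $\x$, finitely many elements of $N\otimes R^+$, and finitely many equations in $M\otimes R^+$. Such data make sense over any $R$-algebra. They are carried along maps of $R$-algebras, and they descend through filtered colimits.

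\medskip

The next proof follows the usual method for comparing plus closure before and after completion, as in \cite{Smith}.

\begin{Lemma}\label{algebraize} Let $R$ be an excellent normal local domain of mixed characteristic. Then $c_\x(N\subseteq M)$ is unchanged when $R$ is replaced by $\widehat R$. In particular $c_\x(M)=c_\x(N\subseteq M)+c_\x(M/N)$.
\end{Lemma}

\begin{proof} The ring $\widehat R$ is a domain, and coverings over $R^+$ give coverings over $(\widehat R)^+$. Conversely, take a covering of type $(r,q)$ over a module-finite extension of $\widehat R$. By Popescu's theorem \cite{Popescu}, $\widehat R$ is a filtered colimit of smooth $R$-algebras $D$. The covering therefore descends to a finite algebra $D'$ over one of them, and we may assume that $\Spec(D')\to\Spec(D)$ is surjective \cite[8.10.5]{EGA}.

\medskip

Let $\Omega$ be the localization of $R^+$ at a maximal ideal. It is an absolutely integrally closed local domain, hence Henselian. The map $D\to\widehat R\to k$ lifts to an $R$-algebra map $D\to\Omega$ by smoothness. The finite $\Omega$-algebra $D'\otimes_D\Omega$ has a prime over zero, and the quotient by that prime is $\Omega$. Thus there is a covering of type $(r,q)$ over $\Omega$.

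\medskip

It descends to $S_{\mathfrak n}$, where $S\supseteq R[\x^{1/q}]$ is the integral closure of $R$ in a finite Galois extension and $\mathfrak n$ is a maximal ideal of $S$. The Galois group preserves $(\x^{1/q})S$ and permutes the maximal ideals transitively. So a covering of type $(r,q)$ exists at every $\mathfrak n$. Since $M\otimes S=\prod_{\mathfrak n}M\otimes S_{\mathfrak n}$, these combine to a covering of the same type over $S$. The last assertion now follows from Corollary \ref{additive}(2).
\end{proof}

We call a nonnegative real function $\nu$ on a class of modules \emph{subadditive} if it is additive on direct sums and satisfies $\nu(L_3)\leq\nu(L_2)\leq\nu(L_1)+\nu(L_3)$ for every exact sequence $L_1\to L_2\to L_3\to0$. Up to normalization, these are the axioms of a Sylvester module rank function.

\begin{Lemma}\label{unique} Let $R$ be a local domain of mixed characteristic which is either complete, or excellent and normal. Let $\nu$ be a subadditive function on finitely presented torsion $R^+$-modules such that $\nu(R^+/(\x^a))=\kappa a^d$ for all $a\in p^\Z$. Then $\nu(M\otimes_RR^+)=\kappa c_\x(M)$ for every $R$-module $M$ of finite length.
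\end{Lemma}

\begin{proof} Killing the elements of a covering one at a time shows that $\nu(L)-\nu(L/N)\leq\kappa c_\x(N)$ for finitely generated $N\subseteq L$. Taking $N=L$ gives $\nu(M\otimes R^+)\leq\kappa c_\x(M)$. Now write $M=F/G$ with $F=(R/(\x^a))^b$. Then
$$\nu(M\otimes R^+)\geq\kappa ba^d-\kappa c_\x(G\subseteq F)=\kappa c_\x(M)$$
by Corollary \ref{additive} and Lemma \ref{algebraize}.
\end{proof}

\begin{Theorem}\label{intrinsic} Let $R$ be a complete local domain of mixed characteristic. For $M$ of finite length put $\mu_R(M)=e(\x;R)\,c_\x(M)$.
\begin{enumerate}
\item There is a nonzero $g\in\m$ with $\mu_R(M)\geq\lambda(M)-\lambda(M/gM)$ for all $M$.
\item $\mu_R(M)$ does not depend on $\x$.
\item $\mu_R(M)=\li(M\otimes_RR_\pf)$, where $R_\pf=(R\otimes_AA_\infty)_\pf$.
\end{enumerate}
\end{Theorem}

\begin{proof} There are $e(\x;R)$ embeddings $\sigma:R\to R^+$ over $A$. Each extends to an automorphism of $R^+$, so each $M\otimes_{R,\sigma}R^+$ has content $c_\x(M)$. As in (\ref{split}), there is $g\neq0$ such that multiplication by $g$ on $M\otimes_AR^+$ factors through the direct sum of these modules. Hence
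$$c_\x(M\otimes_AR^+)\leq\mu_R(M)+c_\x((M/gM)\otimes_AR^+).$$
Theorem \ref{plus}(1) and Corollary \ref{additive}(2) show that $c_\x(M'\otimes_AR^+)=\lambda(M')$ for any $M'$ of finite length. This proves (1).

\medskip

Let $\y$ be a second system of parameters. By Corollary \ref{additive}, Lemma \ref{unique} applies to $\nu=c_\x$ and the parameters $\y$. So $c_\x(M)=\kappa c_\y(M)$ for a constant $\kappa$. Apply (1) to $R/(\y^a)$, divide by $a^d$, and let $a\to\infty$. This gives $e(\x;R)\kappa\geq e(\y;R)$, so that $e(\x;R)c_\x\geq e(\y;R)c_\y$. Part (2) follows by symmetry.

\medskip

For (3), choose a finite level $A_0$ so large that each field factor of $\Frac(R)\otimes_AA_0$ remains a field over $\Frac(A^\circ_\infty)$. Let $S_i$ be the images of $R\otimes_AA_0$ in these factors, and embed them in $R^+$ over $A_0$. The pairs $(A_0,S_i)$ are admissible, and their ranks $n_i$ add up to $e(\x;R)$. Let $T_i$ be the associated perfectoid rings. The map $R\otimes_AA_0\to\prod S_i$ is an isomorphism after inverting a nonzero element of $A$. Theorem \ref{purity}(3), Lemma \ref{almost}, and Corollary \ref{additive}(1) now give
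$$\li(M\otimes_RR_\pf)=\sum_i\li(M\otimes_RT_i)=\sum_in_ic_\x(M)=\mu_R(M).\qedhere$$
\end{proof}

\begin{Definition}\label{definition} Let $(R,\m,k)$ be a Noetherian local ring of mixed characteristic. For $M$ of finite length put
$$\mu_R(M)=\sum_{\mathfrak p}\lambda(\widehat R_{\mathfrak p})\,\mu_{\widehat R/\mathfrak p}(M/\mathfrak pM),$$
the sum being over the primes of $\widehat R$ with $\dim\widehat R/\mathfrak p=\dim R$. Define
$$\e(R)=\mu_R(k),\qquad\s(R)=\inf_{0\neq N\subseteq M}\frac{\mu_R(M)-\mu_R(M/N)}{\lambda(N)}.$$
\end{Definition}

This mirrors the associativity formula for Hilbert-Kunz multiplicity and the description of the F-signature by relative multiplicities, see \cite{Yao,PT}. The function $\mu_R$ is subadditive, so $\mu_R(M)\leq\e(R)\lambda(M)$.

\begin{Lemma}\label{socle} Let $\eta$ generate the socle of the injective hull $E$ of $k$.
\begin{enumerate}
\item The number $\mu_R(M)-\mu_R(M/R\eta)$ decreases to $\s(R)$ as $M$ increases through the nonzero finite length submodules of $E$.
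\item If $R$ is a complete domain and $k$ is perfect, then Definition \ref{definition} agrees with \emph{(\ref{original})}.
\item If $\s(R)>0$, then $R$ is a normal Cohen-Macaulay domain.
\end{enumerate}
\end{Lemma}

\begin{proof} We may assume that $R$ is complete. By filtering $N$, the infimum in the definition may be restricted to $\lambda(N)=1$. There is then a map $M\to E$ carrying $N$ onto $R\eta$. The difference $\mu_R(M)-\mu_R(M/N)$ is a positive combination of the contents of the images of $N$ over the rings $(R/\mathfrak p)^+$. These contents cannot increase under a map of modules. This proves (1).

\medskip

In \cite{CLMST} the ring $A^\circ_\infty$ is completed only $p$-adically. By Theorem \ref{purity}(1) this does not change $R_\pf/(\x^a)$. So Theorem \ref{intrinsic}(3) proves (2) for $\e$. By Matlis duality $I_\infty$ is the annihilator of $\eta\otimes1\in E\otimes R_\pf$. It is the directed union of the annihilators of $\eta\otimes1$ in the modules $M\otimes R_\pf$. These ideals contain $\m R_\pf$, which has finite normalized colength. Their normalized colengths therefore converge to that of $I_\infty$, and (2) follows from (1).

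\medskip

If $\s(R)>0$, then $\eta$ survives in $E\otimes\prod_{\mathfrak p}(R/\mathfrak p)^+$. Thus $R\to\prod_{\mathfrak p}(R/\mathfrak p)^+$ is pure. So $R$ is reduced and pure in its normalization, which makes it a normal domain. Then $R\to B$ is pure, and $R$ is Cohen-Macaulay by Theorem \ref{plus}(1).
\end{proof}

\begin{Proposition}\label{basechange} Let $(R,\m)\to R'$ be a flat local map of excellent normal local domains of mixed characteristic. Suppose $R'/\m R'$ is Cohen-Macaulay with system of parameters $\uu$. Then $\mu_{R'}(M\otimes_RR'/(\uu))=\lambda(R'/(\m,\uu))\,\mu_R(M)$ for all $M$ of finite length.
\end{Proposition}

\begin{proof} Extend the map to $R^+\to(\widehat{R'})^+$. By Corollary \ref{additive}, the function $L\mapsto c_{\x,\uu}(L\otimes(\widehat{R'})^+/(\uu))$ satisfies Lemma \ref{unique} with $\kappa=1$. The sequence $\uu$ is regular on $R'$ and $R'/(\uu)$ is flat over $R$. Therefore $e(\x,\uu;R')=\lambda(R'/(\m,\uu))\,e(\x;R)$.
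\end{proof}

\section{Localization and Continuity Results}\label{continuity}

In this section and the next, $R$ is an excellent ring in which $p$ is a nonzerodivisor. For a prime $P$ containing $p$ we abbreviate $\mu_{R_P}(M_P)$ to $\mu_P(M)$.

\medskip

Suppose that $R$ is locally equidimensional, and let $R'$ be the normalization of $R_{\mathrm{red}}$. A prime $P'$ of $R'$ lies on one component of $\Spec(R')$. Let $m(P')$ be the length of $R$ at the corresponding minimal prime. By excellence, the completions of $R'$ at the primes over $P$ are the normalizations of the components of $\widehat{R_P}$. Normalizing a complete domain does not change its absolute integral closure. Hence
\begin{equation}\label{normalize}
\mu_P(M)=\sum_{P'\mid P}m(P')\,[k(P'):k(P)]\,\mu_{P'}(M\otimes_RR').
\end{equation}
We shall combine this with the projection formula for multiplicities. If $P\subseteq Q$, if $\uu$ is a system of parameters of $(R/P)_Q$, and if $P'$ lies over $P$, then
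\begin{equation}\label{projection}
\sum_{Q'\mid Q,\ Q'\supseteq P'}[k(Q'):k(Q)]\,e(\uu;(R'/P')_{Q'})=[k(P'):k(P)]\,e(\uu;(R/P)_Q).
\end{equation}

\begin{Theorem}\label{associativity} Suppose $R$ is local and equidimensional of mixed characteristic. Let $\x,u$ be a system of parameters, where $\x=x_1,\dots,x_d$ and $d\geq1$. If $M$ is finitely generated and killed by a power of $(\x)$, then
$$\lim_{t\to\infty}\frac{\mu_R(M/u^tM)}t=\sum_Pe(u;R/P)\,\mu_P(M),$$
where $P$ runs over the minimal primes of $(\x)$.
\end{Theorem}

\begin{proof} By (\ref{normalize}) and (\ref{projection}) we may assume that $R$ is a normal domain. Fix an $R$-algebra map $R^+\to(\widehat R)^+$. For a finitely presented $R^+$-module $L$ killed by a power of $(\x)$, put
$$\nu(L)=\lim_{t\to\infty}\frac{e(\x,u;R)}t\,c_{\x,u}\bigl((L/u^tL)\otimes_{R^+}(\widehat R)^+\bigr).$$
The limit exists because the contents are subadditive in $t$. The function $\nu$ is subadditive, and it vanishes on modules killed by a power of $u$. A map between localizations at $u$ of finitely presented modules lifts after multiplication by a power of $u$. It follows that $\nu(L)$ depends only on $L[1/u]$, and is subadditive as a function of $L[1/u]$.

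\medskip

We have $R^+[1/u]/(\x)^j=\prod_P(R_P)^+/(\x)^j$ for all $j$. So $\nu$ is a sum of subadditive functions $\nu_P$ on finitely presented torsion $(R_P)^+$-modules. For $a\in p^\Z$ put
$$\beta_P(a)=a^{-d}\,\nu_P((R_P)^+/(\x^a)),\qquad\kappa_P=e(\x;R_P)\,e(u;R/P).$$
By Lemma \ref{unique} it suffices to show that $\beta_P(a)=\kappa_P$ for all $a$. Corollary \ref{additive}(3) and the associativity formula for multiplicities give
$$\sum_P\beta_P(a)=e(\x,u;R)=\sum_P\kappa_P.$$
Also $\beta_P$ is nonincreasing, by subadditivity. It therefore suffices to show that $\lim_{a\to\infty}\beta_P(a)\geq\kappa_P$ for each $P$.

\medskip

For $a\geq1$ let $M_a$ be the image of $R$ in $R_P/(\x^a)$. Choose $g\in\widehat R$ as in Theorem \ref{intrinsic}(1), and apply that result to $M_a/u^tM_a$. We get
\begin{align*}
a^d\beta_P(a)&\geq\lim_{t\to\infty}\frac{\lambda(M_a/u^tM_a)-\lambda(\widehat R/(g,\x^a,u^t))}t\\
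&\geq\lambda(R_P/(\x^a))\,e(u;R/P)-\frac{\lambda(\widehat R/(g,\x^a,u^a))}a.
\end{align*}
The first term is at least $a^d\kappa_P$. The second is $O(a^{d-1})$ because $\dim\widehat R/(g)=d$.
\end{proof}

\begin{Corollary}\label{localize} Let $P\subseteq Q$ be primes of $R$ containing $p$. Then $\s(R_P)\geq\s(R_Q)$. If $R_Q$ is equidimensional, then $\e(R_P)\leq\e(R_Q)$.
\end{Corollary}

\begin{proof} We may assume $R=R_Q$. By Lemma \ref{socle}(3), we may assume for both statements that $R$ is equidimensional. Using a saturated chain we reduce to $\dim R/P=1$. Choose a system of parameters $\x,u$ with $\x\subseteq P$. We have
$$\mu_R(R/(P,u^t))\leq\e(R)\,\lambda(R/(P,u^t))=\e(R)\,t\,e(u;R/P),$$
and Theorem \ref{associativity} gives $\e(R_P)\leq\e(R)$.

\medskip

Let $N\subseteq M$ be $R_P$-modules of finite length. Choose a finitely generated $R$-submodule $M_0$ which spans $M$, and put $N_0=N\cap M_0$. Since $u$ is a nonzerodivisor on $M_0$ and on $M_0/N_0$, the module $N_0/u^tN_0$ embeds in $M_0/u^tM_0$ and has length $t\,e(u;R/P)\lambda(N)$. Thus
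$$\mu_R(M_0/u^tM_0)-\mu_R(M_0/(N_0+u^tM_0))\geq\s(R)\,t\,e(u;R/P)\lambda(N).$$
Theorem \ref{associativity} gives $\mu_{R_P}(M)-\mu_{R_P}(M/N)\geq\s(R)\lambda(N)$.
\end{proof}

\begin{Corollary}\label{flat} Let $(R,\m)\to R'$ be a flat local map of excellent normal local domains of mixed characteristic. Then $\e(R)\leq\e(R')$ and $\s(R)\geq\s(R')$. Both are equalities if $R'/\m R'$ is regular.
\end{Corollary}

\begin{proof} For the inequalities, Corollary \ref{localize} lets us localize $R'$ at a minimal prime of $\m R'$. Extension of scalars is then exact and multiplies both $\lambda$ and $\mu$ by $\lambda(R'/\m R')$, by Proposition \ref{basechange}. Both inequalities follow.

\medskip

Suppose the fiber is regular, with regular system of parameters $\uu=u_1,\dots,u_b$. Proposition \ref{basechange} with $M=k$ gives $\e(R')=\e(R)$. The injective hull over $R'$ is the union of the modules $M\otimes R'/(\uu^t)$, with $M\subseteq E$ of finite length, and its socle is generated by $\eta\otimes(u_1\cdots u_b)^{t-1}$ \cite[Lemma 7.10]{HH94}. The value of $\mu_{R'}$ on such a module is $t^b\mu_R(M)$. Filtering by monomials in $\uu$ shows that its value on the quotient by the socle is at most $(t^b-1)\mu_R(M)+\mu_R(M/R\eta)$. Lemma \ref{socle}(1) gives $\s(R')\geq\s(R)$.
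\end{proof}

The next bound is uniform in both the prime $Q$ and the parameters $\uu$. It takes the place of the uniform convergence in \cite{Polstra}.

\begin{Proposition}\label{spread} Suppose $R$ is a normal domain. Let $P$ be a prime containing $p$, let $\x\subseteq R$ be a system of parameters of $R_P$, and let $M$ be a finitely generated $R$-module killed by a power of $(\x)$. For every $\epsilon>0$ there is $f\notin P$ such that
$$\bigl|c_{\x,\uu}(M_Q/\uu M_Q)-c_\x(M_P)\bigr|<\epsilon$$
whenever $Q\in V(P)\cap D(f)$ and $\x,\uu$ is a system of parameters of $R_Q$.
\end{Proposition}

\begin{proof} Let $d=\dim R_P$. Choose a covering of $M\otimes(R_P)^+$ of type $(r,q)$ with $r/q^d<c_\x(M_P)+\epsilon$. It is defined over $R^+[1/f]$ for some $f\notin P$. Let $Q$ and $\uu=u_1,\dots,u_b$ be as in the statement. Then $M\otimes(R_Q)^+/(\uu)$ has a filtration with $r$ cyclic factors killed by $(\x^{1/q},\uu)$. This refines to a covering of type $(rq^b,q)$ for $\x,\uu$, which proves the upper bound.

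\medskip

Write $M=F/G$ with $F$ finite free over $R/(\x^a)$, and let $\bar G$ be the image of $G_Q$ in $\bar F=F_Q/\uu F_Q$. After changing $f$, the same argument gives $c_{\x,\uu}(\bar G\subseteq\bar F)<c_\x(G_P\subseteq F_P)+\epsilon$. We have $c_{\x,\uu}(\bar F)=c_\x(F_P)$ by Corollary \ref{additive}(3). The lower bound now follows from the additivity in Lemma \ref{algebraize}.
\end{proof}

As in \cite{Smirnov}, we use Nagata's criterion \cite[Theorem 24.2]{Matsumura}. A subset $U$ of the spectrum of a Noetherian ring is open if it is stable under generization and contains a nonempty open subset of $V(P)$ for every $P\in U$.

\begin{Theorem}\label{usc} Let $R$ be an excellent, locally equidimensional ring in which $p$ is a nonzerodivisor. The function $P\mapsto\e(R_P)$ is upper semi-continuous on $\Spec(R/pR)$.
\end{Theorem}

\begin{proof} Fix $P$ and $\epsilon>0$, and choose a system of parameters $\x\subseteq R$ of $R_P$. After inverting an element outside $P$, we may assume that $\sqrt{(\x)}=P$ and that $R/P$ is regular. With $R'$ as in (\ref{normalize}), we may also assume that $V(PR')$ is the disjoint union of the sets $V(P')$ with $P'$ over $P$. Finally, we may assume that Proposition \ref{spread} holds for the module $R'/PR'$ at all points of each $V(P')$. This is possible because a proper closed subset of $V(P')$ maps to a proper closed subset of $V(P)$.

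\medskip

Let $Q\supseteq P$ and let $\uu$ lift a regular system of parameters of $(R/P)_Q$. Then $\x,\uu$ is a system of parameters of $R_Q$, and $R_Q/(P,\uu)=k(Q)$. If $Q'$ lies over $Q$ and contains $P'$, then $e(\x,\uu;R'_{Q'})=e(\x;R'_{P'})\,e(\uu;(R'/P')_{Q'})$. Therefore
$$\bigl|\mu_{Q'}(R'/QR')-e(\uu;(R'/P')_{Q'})\,\mu_{P'}(R'/PR')\bigr|\leq\epsilon\,e(\x;R'_{P'})\,e(\uu;(R'/P')_{Q'}).$$
Summing with (\ref{normalize}) and (\ref{projection}) gives $|\e(R_Q)-\e(R_P)|\leq\epsilon\,e(\x;R_P)$. Together with Corollary \ref{localize}, this verifies Nagata's criterion for each set $\{P\mid\e(R_P)<a\}$.
\end{proof}

\section{Lower Semi-Continuity of the Perfectoid Signature}\label{signature}

Proposition \ref{spread} controls any one of the differences in Lemma \ref{socle}(1) on an open subset of $V(P)$, but the subset depends on the difference. To control all of them at once we map the canonical module to a free $R^+$-module. Corollary \ref{duality} provides suitable maps modulo $(\x^t)$, and we must replace them by maps to $R^+$ itself.

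\medskip

We do so by raising a map to a high power, descending it to $R$ at the cost of a fixed multiplier, and extracting roots. This device is modeled on Demailly's approximation theorem \cite{Demailly} and on the construction of boundary divisors from Frobenius splittings in \cite{SS}. The fixed multiplier plays the role of the Jacobian elements in \cite{HH02}.

\begin{Proposition}\label{approximation} Let $R$ be an excellent normal local domain of mixed characteristic with system of parameters $\x=x_1,\dots,x_d$. Fix $R^+\to(\widehat R)^+$ and let $B$ be the $\m$-adic completion of $(\widehat R)^+$. Let $I$ be an ideal and $0\neq w\in I$. Let $y_t$ be the class of $(x_1\cdots x_d)^{t-1}w$ in $I/(\x^t)I$, and put
$$\gamma=\inf_tc_\x(Ry_t\subseteq I/(\x^t)I).$$
For every $\epsilon>0$ there are $\phi_1,\dots,\phi_n\in\Frac(R^+)$ with $\phi_iI\subseteq R^+$, such that the submodule of $(B/(\x))^n$ generated by the vector $(\phi_1w,\dots,\phi_nw)$ has content at least $\gamma-\epsilon$.
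\end{Proposition}

\begin{proof} Let $A\subseteq\widehat R$ be as in Section \ref{prelim}. The extension of fraction fields is separable. Clearing denominators in its separability idempotent gives $\sum a_i\otimes b_i\in\widehat R\otimes_A\widehat R$ which is killed by all $a\otimes1-1\otimes a$ and has $g=\sum a_ib_i\neq0$. For any $t$, the maps
\begin{equation}\label{factor}
B/(\x^t)\longrightarrow\widehat R\otimes_AB/(\x^t)\longrightarrow B/(\x^t),\qquad z\mapsto\sum a_i\otimes b_iz,\qquad a\otimes z\mapsto az,
\end{equation}
are $\widehat R$-linear, where $\widehat R$ acts on the left factor of the middle term. Their composite is multiplication by $g$. The middle term is free over $R/(\x^t)$, because $B/(\x^t)$ is flat over the Artinian local ring $A/(\x^t)$.

\medskip

If $0\neq f\in\widehat R$, then $c_\x(B/(\x,f^{1/j}))\to0$ as $j\to\infty$. For a nonunit $f$ this follows from Corollary \ref{additive}(3), on completing $f$ to a system of parameters with elements of $(\x)$. Choose $m$ with $c_\x(B/(\x,g^{1/m}))<\epsilon/3$. Let $f_1,\dots,f_r$ be nonzero generators of the fractional ideal
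$$\{f\in\Frac(R)\mid fI^m\subseteq R\}=\Hom_R(I^{\otimes m},R),$$
and put $F_i=f_iw^m\in R$. Choose a multiple $l$ of $r+d$ with $c_\x(B/(\x,F_1^{(r+d)/ml}))<\epsilon/3$. Then $\theta=g^{1/m}F_1^{(r+d)/ml}$ satisfies
\begin{equation}\label{theta}
c_\x(B/(\x,\theta))<2\epsilon/3.
\end{equation}

Let $\phi_1,\dots,\phi_n$ be the monomials of degree $l$ in $f_1^{1/ml},\dots,f_r^{1/ml}$. For $y\in I$, the element $(\phi_iy)^{ml}$ is a product of $l$ elements of the form $f_jy^m\in R$. So $\phi_iI\subseteq R^+$. The elements $\phi_iw$ generate $\mathfrak b^l$, where $\mathfrak b=(F_1^{1/ml},\dots,F_r^{1/ml})$.

\medskip

Apply the Artin-Rees lemma to the transpose of a presentation of $I^{\otimes m}$. It gives a power $t\geq ml$ of $p$ such that every $R$-linear map $I^{\otimes m}\to R/(\x^t)$ agrees modulo $(\x^{ml})$ with a map to $R$. Every such map therefore sends $w^{\otimes m}$ into $(F_1,\dots,F_r,\x^{ml})$. We claim that
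\begin{equation}\label{claim}
\theta\,\psi(w)\in(\phi_1w,\dots,\phi_nw,\x)\qquad\text{for every $R$-linear map }\psi:I\to B/(\x^t).
\end{equation}

Let $z\in(\widehat R)^+$ represent $\psi(w)$. The $m$-fold product of $\psi$ is an $R$-linear map $I^{\otimes m}\to B/(\x^t)$ sending $w^{\otimes m}$ to $z^m$. Compose it with (\ref{factor}), and apply the choice of $t$ to each coordinate of the free middle term. This gives
$$gz^m\in(F_1,\dots,F_r,\x^{ml})(\widehat R)^+\subseteq\mathfrak c^{ml},\qquad\text{where }\mathfrak c=\mathfrak b+(\x).$$
So $g^{1/m}z$ is integral over $\mathfrak c^l$, and $\theta z$ is integral over $\mathfrak c^{l+r+d}$. The ideal $\mathfrak c$ has $r+d$ generators, one of which is $p$. Theorem \ref{plus}(2) gives $\theta z\in\mathfrak c^l\subseteq\mathfrak b^l+(\x)$, which proves (\ref{claim}).

\medskip

By Corollary \ref{duality} and Lemma \ref{algebraize}, there is an $R$-linear map $\Psi:I/(\x^t)I\to(B/(\x^t))^b$ with $c_\x(B\Psi(y_t))\geq\gamma-\epsilon/3$. Let $Z\subseteq(B/(\x))^b$ be generated by the class of $\Psi(w)$. Multiplication by $(x_1\cdots x_d)^{t-1}$ maps $Z$ onto $B\Psi(y_t)$, so $c_\x(Z)\geq\gamma-\epsilon/3$. Since $Z$ is cyclic, (\ref{theta}) gives $c_\x(\theta Z)\geq\gamma-\epsilon$. By (\ref{claim}), an element of $B$ which kills every $\phi_iw$ modulo $(\x)$ also kills $\theta Z$. Hence the module generated by $(\phi_1w,\dots,\phi_nw)$ maps onto $\theta Z$.
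\end{proof}

\begin{Theorem}\label{lsc} Let $R$ be an excellent ring in which $p$ is a nonzerodivisor. The function $P\mapsto\s(R_P)$ is lower semi-continuous on $\Spec(R/pR)$.
\end{Theorem}

\begin{proof} Fix $P$ with $\s(R_P)>0$ and fix $\epsilon>0$. By Corollary \ref{localize} and Nagata's criterion, it suffices to show that $\s(R_Q)\geq\s(R_P)-\epsilon$ for all $Q$ in a nonempty open subset of $V(P)$. By Lemma \ref{socle}(3) and excellence, we may assume that $R$ is a normal Cohen-Macaulay domain.

\medskip

We first arrange that $R$ has a canonical module. The Henselization of $R_P$ has one \cite{Hinich}. It descends to an \'etale $R$-algebra $R_1$ with a prime $P_1$ over $P$ such that $k(P_1)=k(P)$. It is then canonical on a neighborhood of $P_1$, since the Gorenstein locus of its idealization is open. This reduction is also made in \cite{HY}. The local rings at $P$ and $P_1$ have the same completion, hence the same signature. Nonempty open subsets of $V(P_1)$ have images containing nonempty open subsets of $V(P)$. By Corollary \ref{flat} we may replace $R$ by a connected affine neighborhood of $P_1$. Thus there is an ideal $I\subseteq R$ which is a canonical module at every prime.

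\medskip

Choose a system of parameters $\x\subseteq R$ of $R_P$, and put $e_0=e(\x;R_P)$ and $\delta=\epsilon/(2e_0)$. Let $w\in I$ generate the socle of $I_P/\x I_P$. Since $I_P$ is maximal Cohen-Macaulay, the elements $y_t$ of Proposition \ref{approximation} are nonzero. So $\gamma\geq\s(R_P)/e_0$. Apply that proposition to $R_P$ with error $\delta$. After multiplying the $\phi_i$ by an element of $R\setminus P$, there is a module-finite normal extension domain $S$ of $R$ containing all $\phi_iI$. Put
$$L=(S/\x S)^n/S\cdot(\phi_1w,\dots,\phi_nw).$$
The map $S\to(\widehat{R_P})^+$ determines a prime $P'$ over $P$, and identifies $(\widehat{S_{P'}})^+$ with $(\widehat{R_P})^+$. By additivity, $c_\x(L_{P'})\leq n-\gamma+\delta$.

\medskip

After inverting an element of $R\setminus P$, we may assume the following.
\begin{enumerate}
\item $\sqrt{(\x)}=P$ and $R/P$ is regular.
\item The submodule of $I/\x I$ generated by $w$ is isomorphic to $R/P$, and the quotient has a finite filtration with factors $R/P$.
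\item Proposition \ref{spread} holds for $L$, with error $\delta$, at every prime of $V(P')$.
\end{enumerate}
Let $Q\supseteq P$ and let $\uu$ lift a regular system of parameters of $(R/P)_Q$. By (1), $\x,\uu$ is a system of parameters of $R_Q$ with multiplicity $e_0$. By (2), $w$ generates the socle of $I_Q/(\x,\uu)I_Q$. Let $\pi$ be the product of the elements of $\x,\uu$. The injective hull of $k(Q)$ is the union of the modules $M_t=I_Q/(\x^t,\uu^t)I_Q$, and its socle is generated by $\pi^{t-1}w\in M_t$.

\medskip

Choose a prime $Q'\supseteq P'$ over $Q$, and let $B_Q$ be the completion of $(\widehat{S_{Q'}})^+=(\widehat{R_Q})^+$. By Lemma \ref{socle}(1),
$$\s(R_Q)=e_0\inf_tc_{\x,\uu}(Z_t),\qquad\text{where }Z_t=B_Q\cdot\pi^{t-1}w\subseteq M_t\otimes B_Q.$$
The $\phi_i$ define a $B_Q$-linear map $M_t\otimes B_Q\to(B_Q/(\x^t,\uu^t))^n$. By Theorem \ref{plus}(1), multiplication by $\pi^{t-1}$ embeds $B_Q/(\x,\uu)$ in $B_Q/(\x^t,\uu^t)$. So for every $t$, the module $Z_t$ maps onto the submodule
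$$Z=B_Q\cdot(\phi_1w,\dots,\phi_nw)\subseteq(B_Q/(\x,\uu))^n,$$
which does not depend on $t$. By additivity and (3),
$$c_{\x,\uu}(Z)=n-c_{\x,\uu}(L_{Q'}/\uu L_{Q'})\geq n-c_\x(L_{P'})-\delta\geq\gamma-2\delta.$$
Therefore $\s(R_Q)\geq e_0(\gamma-2\delta)\geq\s(R_P)-\epsilon$.
\end{proof}

\begin{Corollary} Let $R$ be an excellent ring in which $p$ is a nonzerodivisor. The set $U$ of primes $P\in\Spec(R/pR)$ with $\s(R_P)>0$ is open, and there is $\delta>0$ such that $\s(R_P)\geq\delta$ for all $P\in U$.
\end{Corollary}

\begin{proof} The sets $\{P\mid\s(R_P)>1/j\}$ are open by Theorem \ref{lsc}, and they increase to $U$. An ascending chain of open subsets of a Noetherian space stabilizes.
\end{proof}

\end{document}
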